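# Multiple collisions of competing Brownian particles: all patterns and the sharp threshold $2n^2\log n$

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

A ranked system of competing Brownian particles $Y_1\le\dots\le Y_N$ solves
$$Y_k(t)=Y_k(0)+g_kt+\sigma_kB_k(t)+q_k^+L_{k-1}(t)-q_k^-L_k(t).$$
Here the $B_k$ are independent standard Brownian motions, $\sigma_k>0$, $q_k^\pm\in(0,1)$ and $q_{k+1}^++q_k^-=1$. Each $L_k$ is continuous and nondecreasing, starts at $0$, and increases only when $Y_k=Y_{k+1}$. We set $L_0=L_N=0$ and write $a_k=\sigma_k^2$. The system is *classical* if all $q_k^\pm=1/2$.

A *cluster* at time $t$ is a maximal interval of ranks $[k,l]$, $k<l$, with $Y_k(t)=Y_l(t)$. A *total collision* is the cluster $[1,N]$. A collision *occurs* if, with positive probability, it happens at some $t>0$.

The gaps $Y_{k+1}-Y_k$ form a semimartingale reflected Brownian motion (SRBM) in an orthant:
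$$Z=z+X+RL\in\mathbb R_+^d .$$
Here $X$ is a Brownian motion with positive definite covariance $A$, $R_{ii}=1$, and $L_i$ increases only when $Z_i=0$. An SRBM exists exactly when $R$ is *completely-S*, meaning that every principal submatrix maps some positive vector to a positive vector [RW, TW]. For particle systems, $A$ and $R$ are tridiagonal, and $R$ is a nonsingular *M-matrix*: its off-diagonal entries are nonpositive and $R^{-1}\ge0$.

### Previous results

Sarantsev [S] proved that a classical system has no triple or simultaneous collisions if and only if $(a_k)$ is concave. He deduced this, and its asymmetric version, from the following theorem. If $R$ is a nonsingular M-matrix, then almost surely no two coordinates of $Z$ vanish together at a positive time if and only if
$$R_{ij}A_{jj}+R_{ji}A_{ii}\ge2A_{ij}\qquad\text{for all }i<j.\tag{1}$$
The case of equality is due to Williams [W].

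Without concavity, the best results I know are the following.

* Bruggeman and Sarantsev [BS] give sufficient conditions for avoiding a given collision pattern. For example, for $N=4$ they exclude $\{Y_1=Y_2,\ Y_3=Y_4\}$ under certain linear inequalities on the $a_k$. They leave open whether $2a_k\ge a_{k-1}+a_{k+1}$ excludes $Y_{k-1}=Y_k=Y_{k+1}$.
* A classical $n$-particle system has no total collision if
$$\max_k a_k<\frac{n-1}{2n}\sum_k a_k.\tag{2}$$
See [IKS] and [IS, Lemma 2.1].
* Let $\rho_n$ be the infimum of $\max a_k/\min a_k$ over classical systems, of any size, in which a collision of $n$ particles occurs. Then [S] gives $\rho_3=1$. Ichiba and Sarantsev [IS] proved $\rho_n\ge(n-1)/2$.
* DeBlassie [D] characterizes when a scale-invariant diffusion hits the origin in terms of an angular invariant measure, apart from a critical case.

I know of no earlier proof that $\rho_n<\infty$ for $n\ge4$.

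### New results

Let $\Lambda_n$ be the infimum of $\sum a_k/\min a_k$ over classical $n$-particle systems in which a total collision occurs.

**Theorem 1 (sharp threshold).** Consider classical systems, and fix $\varepsilon\in(0,1)$.

(a) For all large $n$, no total collision occurs in any $n$-particle system with
$$\sum_k a_k\le(2-\varepsilon)(n^2\log n)\min_k a_k .$$

(b) For every $n\ge3$, a total collision occurs for the variances $(1,\dots,1,a)$ if $a$ is large enough. For large $n$, it suffices that $a\ge(2+\varepsilon)n^2\log n$. For $n=4$, one can take $a=21$.

(c) Consequently,
$$\Lambda_n\sim2n^2\log n,\qquad (1-o(1))\,n^2\log n\le\rho_n\le(2+o(1))\,n^2\log n .$$

This replaces the linear bound of [IS] by the true order of growth. The example $(1,1,1,21)$ answers the question of [BS] negatively: local concavity holds at rank $2$, yet $Y_1=Y_2=Y_3$ occurs.

**Theorem 2 (all patterns).** Take arbitrary parameters $g_k,\sigma_k,q_k^\pm$.

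(a) Almost surely, there is at most one cluster at every time $t>0$.

(b) Consider the driftless system with the parameters of ranks $k,\dots,l$ only, started with all particles at $0$. Let $\Delta$ be the distance between its extreme particles at time $1$. The cluster $[k,l]$ occurs in the full system if and only if $E\Delta^{-p}=\infty$ for some $p\in(0,2)$.

Thus simultaneous collisions at different locations are excluded with no hypothesis at all.

**Theorem 3 (all reflection matrices).** Let $R$ be any completely-S reflection matrix. If (1) holds, then almost surely no two coordinates of $Z$ vanish together at any $t>0$. If (1) fails for a pair $i,j$, then with positive probability exactly these two coordinates vanish at some $t>0$.

Theorem 3 extends the theorem of [S] to every SRBM in the orthant.

Two limitations remain. The criterion in Theorem 2(b) is exact, but I have no closed form for it for four or more ranks. The asymptotic constant for $\rho_n$, unlike that for $\Lambda_n$, is determined only within a factor of two.

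## 2. Preliminaries

### Reflected Brownian motion

We use these standard facts.

* For completely-S $R$, the SRBM is unique in law, Feller and strong Markov, and spends zero Lebesgue time on the boundary [TW].
* The oscillation of $Z$ on any time interval is at most a constant, depending on $R$, times that of $X$ [BE].
* For a nonsingular M-matrix, $Z$ is a continuous pathwise function of $(z,X)$ [HR]. It is coordinatewise nondecreasing in $z$ [KW].

For nonempty $I\subset\{1,\dots,d\}$, let $F_I^\circ$ be the set of points of $\mathbb R^d_+$ whose vanishing coordinates are exactly those in $I$. Call it *attainable* if $Z$ visits it at some $t>0$ with positive probability. Write $R_I,A_I$ for principal submatrices, and $\mathcal A=\frac12\sum A_{ij}\partial_i\partial_j$. Versions of the next lemma appear in [S, BS, IS].

**Lemma 4.** Attainability depends neither on the starting point nor on the drift. The face $F_I^\circ$ is attainable for $(R,A)$ if and only if the origin is attainable for $(R_I,A_I)$.

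*Proof.* Girsanov's theorem removes the drift. The probability $h(z)$ of a visit at a positive time is $\mathcal A$-harmonic in the open orthant. It is therefore either identically zero or everywhere positive there. Also $E_zh(Z(t))\uparrow h(z)$ as $t\downarrow0$, and $Z(t)$ is a.s. interior for almost every $t$. So the same alternative holds on the closed orthant.

Until a coordinate outside $I$ vanishes, $Z_I$ evolves as an SRBM with data $(R_I,A_I)$. If $Z(t)\in F_I^\circ$, the other coordinates are positive on $[s,t]$ for some rational $s<t$. A countable union proves "only if".

Conversely, start with $z_i=\epsilon$ on $I$ and $z_i=1$ elsewhere. By scaling, the $(R_I,A_I)$ process hits $0$ by time $\epsilon^2t_0$ with probability $p>0$, where $t_0$ and $p$ do not depend on $\epsilon$. By the oscillation bound, the probability that another coordinate vanishes by then tends to $0$ with $\epsilon$. ∎

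From now on all drifts are zero.

### The Ornstein–Uhlenbeck process

If $\beta$ is a standard Brownian motion in $\mathbb R^d$, then $e^{-s/2}\beta(e^s)$ is stationary. Its generator is $\frac12(\nabla^2-y\cdot\nabla)$, and its invariant law $\gamma$ is standard Gaussian.

For a nonempty open convex set $D$, let $P_s^D$ be the semigroup killed on leaving $D$. It is compact and self-adjoint on $L^2(\gamma)$, with norm $e^{-\lambda(D)s}$, where
$$\lambda(D)=\inf_{f\in H_0^1(D,\gamma)}\frac{\int|\nabla f|^2d\gamma}{2\int f^2d\gamma}.$$
The principal eigenfunction is, up to a constant, the only positive one. If $D\subsetneq D'$, then $\lambda(D')<\lambda(D)$. The spectral expansion of $\langle1,P^D_s1\rangle$ gives
$$P\big(\beta(s)/\sqrt s\in D\text{ for }1\le s\le t\big)\ge c_D\,t^{-\lambda(D)},\qquad c_D>0.\tag{3}$$

Put $\lambda_b=\lambda((b,\infty))$. The eigenfunction $y^2-1$ shows that $\lambda_1=1$. Hence
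$$\lambda_b<1\ \text{ for }b<1,\qquad\lambda_b>1\ \text{ for }b>1.\tag{4}$$
This critical value is familiar from square-root boundaries and slow points [Br, Da].

## 3. Proof of Theorem 2

**Part (a).** If there are two clusters, the set $I$ of vanishing gaps splits into nonempty sets $I_1,I_2$ with no index of $I_1$ adjacent to an index of $I_2$. Both $R_I$ and $A_I$ are then block diagonal. By Lemma 4, it suffices to show that the $(R_I,A_I)$ process started at $0$ never returns to $0$.

For $r=1,2$, put $w_r=(R_{I_r}^{-1})^{\mathsf T}\mathbf 1\ge0$. Then
$$0\le w_r\cdot Z_{I_r}=w_r\cdot X_{I_r}+\sum_{i\in I_r}L_i .$$
The last sum is nondecreasing. So whenever $Z_{I_r}=0$, the Brownian motion $w_r\cdot X_{I_r}$ is at its running minimum.

These two Brownian motions are independent. By Lévy's theorem, their heights above their minima are distributed as the absolute values of two independent Brownian motions. Planar Brownian motion does not return to the origin, which proves (a).

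**Part (b).** Apply Lemma 4 with $I=\{k,\dots,l-1\}$, followed by the next lemma. Write $\|z\|=\sum_i z_i$.

**Lemma 5.** Let $R$ be a nonsingular M-matrix and $Z(0)=0$. The origin is attainable if and only if $E\|Z(1)\|^{-p}=\infty$ for some $p\in(0,2)$.

*Proof.* Put $\zeta=\|Z(1)\|^{-2}$. By scaling,
$$G(x):=\int_0^xP(\|Z(t)\|\le1)\,dt=E\min(x,\zeta).$$
For $0<s<1$ we have $xP(\zeta>x)\le G(x)\le x^{1-s}E\zeta^s$. So the moment condition is equivalent to
$$\limsup_{x\to\infty}\frac{\log G(x)}{\log x}>0.\tag{5}$$

If the origin is attainable, the probability $p_*$ of visiting it during $[x,2x]$ is positive and independent of $x$. The strong Markov property gives $G(3x)\ge(1+p_*)G(x)$, and (5) follows.

Conversely, (5) gives an $\eta>0$ and arbitrarily large $x$ with $G(2x)\ge(1+\eta)G(x)$. Let $J$ be the time spent in $\{\|z\|\le1\}$ during $[x,2x]$. The Markov property and monotonicity in the starting point give $EJ^2\le2G(x)EJ$. Therefore
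$$P(J>0)\ge\frac{(EJ)^2}{EJ^2}\ge\frac{G(2x)-G(x)}{2G(x)}\ge\frac\eta2 .$$
By scaling, $P(\min_{[1,2]}\|Z\|\le x^{-1/2})\ge\eta/2$. Let $x\to\infty$. ∎

## 4. Producing total collisions: proof of Theorem 1(b)

Write a classical $n$-particle system as
$$Y_k=Y_k(0)+\sigma_kB_k+\ell_{k-1}-\ell_k,\qquad \ell_k=L_k/2,\tag{6}$$
and let $\bar Y$ be the average of its particles. In this section $m=n-1$.

**Step 1: a construction of the system.** The matrix $I+\mathbf 1\mathbf 1^{\mathsf T}$ has positive entries, so it is completely-S. Hence there are independent standard Brownian motions $W_1,\dots,W_n$ and processes
$$U_i=W_i-H_i\quad(i\le m),\qquad Y_n=\sqrt a\,W_n+\sum_{i\le m}H_i,$$
with $U_i\le Y_n$. Each $H_i$ is continuous and nondecreasing, starts at $0$, and increases only when $U_i=Y_n$.

Let $Y_1\le\dots\le Y_m$ be the ranked $U_i$. For $j\le m$,
$$Y_1+\dots+Y_j=\min_{|J|=j}\sum_{i\in J}U_i.$$
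Ties among the $U_i$ take zero Lebesgue time, by the occupation formula. Repeated use of Tanaka's formula for a minimum therefore gives
$$Y_1+\dots+Y_j=B_1+\dots+B_j-\ell_j,\qquad B_k=\sum_i\int 1\{U_i\text{ has rank }k\}\,dW_i,$$
with $\ell_j$ continuous and nondecreasing, and $\ell_m=\sum H_i$.

By Lévy's characterization, $B_1,\dots,B_m,W_n$ are independent Brownian motions. While $Y_j<Y_{j+1}$, the set of the lowest $j$ labels is constant and none of their $H_i$ increases, so $\ell_j$ is constant. Thus $Y$ solves (6) with variances $(1,\dots,1,a)$.

**Step 2: a sufficient event.** We have $\bar Y=(\sum_{i\le m}W_i+\sqrt a\,W_n)/n$. The processes $V_i=\bar Y-W_i$, $i\le m$, form a Brownian motion with covariance
$$I+c\,\mathbf 1\mathbf 1^{\mathsf T},\qquad c=\frac{a-n-1}{n^2}.$$

Suppose every $V_i$ is at its running minimum at time $T$. We claim that $T$ is a total collision time.

If $U_i(T)<\bar Y(T)$, let $s<T$ be the last time at which $U_i=\bar Y$. On $(s,T]$ we have $U_i<\bar Y\le Y_n$, so $H_i$ is constant. Then
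$$0<\bar Y(T)-U_i(T)=V_i(T)-V_i(s)\le0,$$
a contradiction. So no particle is below the average at time $T$, which proves the claim.

**Step 3: an eigenvalue criterion.** Represent $V$ in law as $\Gamma\beta$, with $\Gamma$ a matrix and $\beta$ a standard Brownian motion. Let $D=\{y:\Gamma y>0\}$. Such cones also arise in Brownian pursuit problems [LS]. We show that $\lambda(D)<1$ implies that a total collision occurs.

The process $Z_i(t)=V_i(t)-\min_{s\le t}V_i(s)$ is an SRBM with $R=I$. By time reversal, symmetry and (3), for large $t$,
$$\begin{aligned}P\big(\max_iZ_i(t)\le\log t\big)&=P\big(V_i(s)\ge-\log t\text{ for all }i\text{ and }s\le t\big)\\&\ge c_Dt^{-\lambda(D)}-P\big(\min_{i,\,s\le1}V_i(s)<-\log t\big)\ \ge\ \tfrac12c_Dt^{-\lambda(D)}.\end{aligned}$$
By scaling, $E\|Z(1)\|^{-p}=\infty$ for $p>2\lambda(D)$. If $\lambda(D)<1$, Lemma 5 and Step 2 give a total collision.

**Step 4: estimating the eigenvalue.** For $c>0$, represent $V_i$ as $\sqrt c\,\beta_0+\beta_i$. Fix $b\in(0,1)$ and put
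$$u=1+\sqrt{2\log\frac n{1-\lambda_b}}.$$
The test function $\min(1,(y+u)^+)$ gives $\lambda_{-u}\le e^{-(u-1)^2/2}=(1-\lambda_b)/n$. If $b\sqrt c\ge u$, then $D\supset(b,\infty)\times(-u,\infty)^m$, so
$$\lambda(D)\le\lambda_b+m\lambda_{-u}<1 .$$
Thus $a\ge n+1+n^2u^2/b^2$ suffices. This bound is asymptotic to $2b^{-2}n^2\log n$, and $b$ can be arbitrarily close to $1$.

For $n=4$ and $a=21$ we have $c=1$. Represent $V$ using a three-dimensional $\beta$. The inward unit normals to the three faces of $D$ have pairwise inner products $1/2$. Their normalized sum $v$ has inner product $\sqrt{2/3}$ with each of them. So $D$ strictly contains the circular cone $\{v\cdot y>|y|/\sqrt3\}$. That cone has principal eigenfunction $3(v\cdot y)^2-|y|^2$, with eigenvalue $1$. Hence $\lambda(D)<1$. ∎

## 5. Excluding total collisions: proof of Theorem 1(a) and (c)

Normalize $\min a_k=1$. Put $S_k=a_1+\dots+a_k$ and $x_k=\sigma_kB_k$.

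We first show that a total collision restricts where the variance can sit. We then derive constraints on the noise preceding a collision, and show that they cannot hold at all small scales.

### 5.1 A constraint on the variances

The following lemma refines the Bessel-type comparisons of [IKS, BS].

**Lemma 6.** If a total collision occurs, then for $1\le j\le k<n$,
$$S_k-S_j<\frac{2S_k}{j}+\frac{kS_n}{(n-k)^2}.\tag{7}$$

*Proof.* Start from distinct positions. Let $Y^*$ be the average of $Y_{k+1},\dots,Y_n$. Its quadratic variation has rate $v\le S_n/(n-k)^2$. Define
$$u_i=Y^*-\frac{Y_1+\dots+Y_j}{j}\quad(i\le j),\qquad u_i=Y^*-Y_i\quad(j<i\le k),\qquad Q=\sum_{i\le k}u_i^2 .$$
Then $u_1=\dots=u_j\ge\dots\ge u_k\ge0$, so $u_i^2\le Q/j$ for every $i$.

The local time terms in $dQ$ are
$$2\sum_{i<k}(u_i-u_{i+1})\,d\ell_i+2\Big(u_k+\frac{\sum_i u_i}{n-k}\Big)d\ell_k\ \ge0 .$$
The $dt$ coefficient in $dQ$ is $kv+S_j/j+S_k-S_j$. Also
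$$\frac{d\langle Q\rangle}{dt}=4v\Big(\sum_i u_i\Big)^2+4\sum_ia_iu_i^2\le4Q\,(kv+S_k/j).$$

If (7) fails, Itô's formula shows that, before $Q$ vanishes, $\log Q$ is a continuous local martingale plus a nondecreasing process. The local martingale is a time-changed Brownian motion, so it cannot tend to $-\infty$. Hence $Q$ never vanishes. But $Q=0$ at a total collision. ∎

### 5.2 Local times of subsystems

Let $J=[p,q]$ be an interval of ranks. Run the subsystem $J$ alone, starting with all its particles at $0$ at time $s$, driven by $x_k(\cdot)-x_k(s)$. Denote its pushing terms in (6) at time $t$ by $\ell_j^J(s,t)$, for $p\le j<q$.

Call continuous functions $(f_j)_{p\le j<q}$ on $[s,\infty)$ *admissible* if each is nonnegative and nondecreasing, and
$$x_k(t)-x_k(s)+f_{k-1}(t)-f_k(t)$$
is nondecreasing in $k\in J$ for every $t$, where $f_{p-1}=f_q=0$. We use the classical minimality property of the reflection map:
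$$\ell_j^J(s,t)\le f_j(t)\quad\text{for every admissible }f.\tag{8}$$

To prove it, let $d_j$ be the maximum of $(\ell^J_j-f_j)^+$ on $[s,t]$, with $d_{p-1}=d_q=0$. If $d_j>0$, the $j$th gap vanishes at the first time this maximum is attained. Comparing that gap with the one produced by $f$ gives $2d_j\le d_{j-1}+d_{j+1}$. This also holds when $d_j=0$. A nonnegative convex sequence vanishing at both ends is zero, which proves (8).

Define
$$\xi_j(y)=\sum_{i\le j}y_i-\frac jn\sum_{i\le n}y_i .$$

**Lemma 7.** If $T$ is a total collision time and $s\le t\le T$, then for all $J$ and $j$,
$$\xi_j\big(x(T)-x(s)\big)\ge\ell_j^J(s,t).$$

*Proof.* Put
$$f_j(t)=\ell_j(t)-\ell_j(s)-\xi_j(Y(s))=\xi_j(x(t)-x(s))-\xi_j(Y(t)).$$
These functions are nondecreasing. They are nonnegative because $\xi_j\le0$ on ordered vectors. Moreover,
$$x_k(t)-x_k(s)+f_{k-1}(t)-f_k(t)=Y_k(t)-\bar Y(s),$$
which is ordered in $k$.

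Replacing $f_{p-1}$ and $f_q$ by zero lowers the lowest particle of $J$ and raises the highest. So $f$ restricts to an admissible family for $J$. By (8),
$$\ell^J_j(s,t)\le f_j(t)\le f_j(T)=\xi_j(x(T)-x(s)).\qquad∎$$

Let $M_{j,m}$ be the expected sum of the $j$ largest of $m$ independent standard normal variables. We use the standard asymptotics
$$M_{\lfloor m/2\rfloor,m}\sim \frac m{\sqrt{2\pi}},\qquad M_{j,m}\sim j\sqrt{2(1-\eta)\log m}\quad\text{if }j=m^{\eta+o(1)},\ 0<\eta<1.\tag{9}$$

**Lemma 8.** For a classical system of $m$ particles started at $0$, with variances $b_k\ge1$,
$$E\ell_j(t)\ge\sqrt t\,M_{j,m},\qquad\operatorname{Var}\ell_j(t)\le t\sum_{k\le m}b_k\min(1,j/k)^2 .$$

*Proof.* Write $\ell_j[x]$ for $\ell_j(t)$ as a function of the driving path. It is convex by (8), since averages of admissible families are admissible for the averaged path.

Write $x=W+W'$ in law, where $W$ is standard and $W'$ is an independent Brownian motion with variances $b_k-1$. Then
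$$2\ell_j[W]\le\ell_j[W+W']+\ell_j[W-W'],$$
so $E\ell_j[x]\ge E\ell_j[W]$. With unit variances, the system has the law of ranked independent Brownian motions. Summing (6) over $k\le j$ gives $E\ell_j[W]=\sqrt t\,M_{j,m}$.

For the variance, let $h$ be absolutely continuous with $h(0)=0$. Let $h_k=h_k^+-h_k^-$ be its Jordan decomposition, and put
$$f_j=\sum_{k\le j}\frac{m-j}{m-k+1}\,h_k^++\sum_{k>j}\frac jk\,h_k^- .$$
These pushes share $h_k^+$ equally among ranks $k,\dots,m$, and $-h_k^-$ equally among ranks $1,\dots,k$. So $h_i+f_{i-1}-f_i$ is nondecreasing in $i$, and $\ell[x]+f$ is admissible for $x+h$. By (8), applied in both directions,
$$|\ell_j[x+h]-\ell_j[x]|\le\sum_k\min(1,j/k)\int_0^t|\dot h_k(s)|\,ds .$$
By Cauchy–Schwarz, $\ell_j(t)$ is Lipschitz in the Cameron–Martin norm of the underlying standard Brownian motion, with squared constant at most $t\sum b_k\min(1,j/k)^2$. The Gaussian Poincaré inequality finishes the proof. ∎

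### 5.3 A test for the absence of total collisions

Let $\beta$ be a standard Brownian motion in $\mathbb R^n$, and let $\Sigma=\operatorname{diag}(\sigma_k)$. Put
$$w_j=\Sigma\big(\mathbf 1_{[1,j]}-\tfrac jn\mathbf 1\big),\qquad\text{so that}\quad\xi_j(\Sigma y)=w_j\cdot y .$$
For $s\le t$, let $\hat\ell_j^J(s,t)$ be the $j$th pushing term at time $t-s$ of the subsystem $J$, started at $0$ and driven by $r\mapsto\Sigma(\beta(t)-\beta(t-r))$. It depends only on the increments of $\beta$ in $[s,t]$, and it has the law of $\ell_j^J(0,t-s)$.

Fix $K>1$, and define
$$\mathcal E(s)=\big\{w_j\cdot\beta(t)\ge\hat\ell^J_j(s,t)\text{ for all }J,\ j\text{ and }t\in[s,Ks]\big\}.$$
For an event $\mathcal G$ determined by $\beta$ on $[1,K]$, define an operator on $L^2(\gamma)$ by
$$\mathcal T_{\mathcal G}f(y)=E\big[1_{\mathcal G}\,f(\beta(K)/\sqrt K)\mid\beta(1)=y\big].$$

**Lemma 9.** Let $\mathcal G,\mathcal B$ be such events, with $\mathcal B$ independent of $\beta(1)$. Suppose that $\mathcal E(1)\subset\mathcal G\cup\mathcal B$ up to a null set, and that
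$$\|\mathcal T_{\mathcal G}\|+P(\mathcal B)^{1/2}<1/K .$$
Then no total collision occurs.

*Proof.* Cauchy–Schwarz and stationarity give $\|\mathcal T_{\mathcal B}\|\le P(\mathcal B)^{1/2}$. Hence $\vartheta:=\|\mathcal T_{\mathcal E(1)}\|<1/K$. By scaling and the Markov property,
$$P\Big(\bigcap_{r=0}^{i-1}\mathcal E(K^rs)\Big)=\langle1,\mathcal T_{\mathcal E(1)}^{\,i}1\rangle\le\vartheta^i.\tag{10}$$

Fix $0<t_0<t_1$. Put $h=t_0K^{-i}/2$ and take $u\ge t_0$. Let $\tau$ be the first total collision time in $[u-2h,u-h]$, with $\tau=\infty$ if there is none.

Given the past at $\tau<\infty$, the inequalities $\xi_j(x(u)-x(\tau))\ge0$, $1\le j<n$, all hold with a probability $p_0$ that depends only on $\Sigma$. We have $p_0>0$ because the $\xi_j$ are linearly independent.

When these inequalities hold, Lemma 7 gives
$$\xi_j(x(u)-x(u-t))\ge\ell_j^J(u-t,u-s)\qquad(2h\le s\le t\le t_0).$$
So the event in (10), with $s=2h$, holds for the Brownian motion $\beta(t)=B(u)-B(u-t)$. Therefore $P(\tau<\infty)\le\vartheta^i/p_0$.

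The interval $[t_0,t_1]$ is covered by $O(K^i)$ intervals of the form $[u-2h,u-h]$. The probability of a total collision in it is thus $O((K\vartheta)^i)$. Let $i\to\infty$. ∎

### 5.4 Proof of Theorem 1(a)

Suppose that $S_n\le(2-\varepsilon)n^2\log n$ and that a total collision occurs. Put $\eta=\varepsilon/4$. All constants and error terms below are uniform over such variances.

For $k\le n/2$, the last term of (7) is at most $8k\log n$. Taking $j=3$ gives
$$S_k\le3S_3+24k\log n\qquad(3\le k\le n/2).\tag{11}$$
Taking $j=m:=\lfloor n/4\rfloor$ and $k=2m$ gives
$$S_{2m}-S_m\le Cn\log n.\tag{12}$$
We contradict Lemma 9 in each of two cases.

**Case 1: $S_3\le n^\eta$ or $S_n-S_{n-3}\le n^\eta$.**

By the symmetry $Y_k\mapsto-Y_{n+1-k}$, assume $S_3\le n^\eta$. Take $J=[1,\lfloor n/2\rfloor]$ and $j=\lceil n^\eta\rceil$. By (11), $S_k\le27k\log n$ for $j\le k\le n/2$. Summing over dyadic ranges of $k$,
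$$\sum_{k\in J}a_k\min(1,j/k)^2\le Cj\log n .$$
Also
$$|w_j|\le\sqrt{S_j}+\tfrac jn\sqrt{S_n}\le\big(\sqrt{2-\varepsilon}+o(1)\big)\,j\sqrt{\log n}.$$

For fixed $t>1$, Lemma 8 and (9) show that $\hat\ell_j^J(1,t)$ has standard deviation $o(j\sqrt{\log n})$ and mean at least
$$\big(\sqrt{(2-\varepsilon/2)(t-1)}-o(1)\big)\,j\sqrt{\log n}.$$
Choose $1<b<b'<\sqrt{(2-\varepsilon/2)/(2-\varepsilon)}$. By Chebyshev's inequality, there is $K_0>1$ such that, for each fixed $t\ge K_0$,
$$P\big(\hat\ell_j^J(1,t)<b'|w_j|\sqrt t\big)\to0\qquad(n\to\infty).\tag{13}$$

Make the following two choices, independently of $n$.

* Since $\lambda_b>1$ by (4), choose $K>K_0$ with $(K/K_0)^{-\lambda_b}<1/(2K)$.
* Choose a finite partition of $[K_0,K]$ so fine that the probability that a standard one-dimensional Brownian motion oscillates by at least $b'-b$ on some cell is less than $1/(8K^2)$.

Let $\mathcal B$ be the event that $w_j\cdot\beta/|w_j|$ has such an oscillation, or that the event in (13) holds at some partition point. It is independent of $\beta(1)$, and $P(\mathcal B)<1/(4K^2)$ for large $n$.

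On $\mathcal E(1)\setminus\mathcal B$, compare each $t$ with the right endpoint of its cell. This shows that the event
$$\mathcal G=\{w_j\cdot\beta(t)>b|w_j|\sqrt t\ \text{ for all }t\in[K_0,K]\}$$
holds. The operator $\mathcal T_{\mathcal G}$ is the free semigroup for time $\log K_0$, composed with the semigroup killed outside a half-space for time $\log(K/K_0)$. Hence
$$\|\mathcal T_{\mathcal G}\|\le(K/K_0)^{-\lambda_b}<1/(2K).$$
Lemma 9 now excludes a total collision.

**Case 2: $S_3>n^\eta$ and $S_n-S_{n-3}>n^\eta$.**

The vectors $w_3$ and $w_{n-3}$ lie within distance $3\sqrt{2\log n}$ of $\Sigma\mathbf 1_{[1,3]}$ and $-\Sigma\mathbf 1_{[n-2,n]}$, respectively. The latter two vectors are orthogonal and have lengths greater than $n^{\eta/2}$. Therefore
$$D=\{y:w_3\cdot y>0,\ w_{n-3}\cdot y>0\}$$
is the product of $\mathbb R^{n-2}$ and a planar wedge of angle $\pi/\nu$, where $\nu=2+O(n^{-\eta/3})$.

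Separation of variables gives the Dirichlet eigenvalues $(i\nu+2i'+i'')/2$, for integers $i\ge1$ and $i',i''\ge0$. So $\lambda(D)=\nu/2$, and all other eigenvalues are at least $(\nu+1)/2$. In polar coordinates on the wedge, the normalized principal eigenfunction is $\phi=C_\nu r^\nu\sin(\nu\theta)$.

The wedge is thus within $O(n^{-\eta/3})$ of being critical. The middle particles supply a further constraint that outweighs this error.

Take $K=e$, $J=[m+1,2m]$ and $j=m+\lfloor m/2\rfloor$. By Lemma 8, (9), (12) and Chebyshev's inequality, there is $c_0>0$ such that
$$\mathcal B=\{\hat\ell_j^J(1,e)<c_0n\}\qquad\text{satisfies}\qquad P(\mathcal B)\le C\,\frac{\log n}n .$$

We have $|w_j|\le\sqrt{S_n}\le n\sqrt{2\log n}$. So on $\mathcal E(1)\setminus\mathcal B$, the point $\beta(e)/\sqrt e$ lies in
$$H=\{y:w_j\cdot y\ge\delta|w_j|\},\qquad\delta=\frac{c_0}{\sqrt{2e\log n}} .$$
On $\mathcal E(1)$, the path $\beta$ stays in $\overline D$ during $[1,e]$, and hence in $D$ up to a null set. We may therefore take $\mathcal G$ with $\mathcal T_{\mathcal G}f=P_1^D(1_Hf)$.

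Write $y=y'+y''$, where $y'$ is the orthogonal projection on the plane of the wedge. The complement of $H$ contains $\{|y'|<\delta,\ w_j\cdot y''\le0\}$. Since $1\le\nu\le3$ for large $n$,
$$\kappa:=\int_{H^c}\phi^2\,d\gamma\ge c_1\delta^{2\nu+2}\ge c_2(\log n)^{-4}.$$

If $\|f\|=1$ in $L^2(\gamma)$, then $\alpha:=\langle1_Hf,\phi\rangle^2\le1-\kappa$. The spectral expansion gives
$$\|P_1^D(1_Hf)\|^2\le e^{-\nu}\big(\alpha+e^{-1}(1-\alpha)\big)\le e^{-\nu}(1-\kappa/2).$$
Consequently,
$$e\big(\|\mathcal T_{\mathcal G}\|+P(\mathcal B)^{1/2}\big)\le\big(1+O(n^{-\eta/3})\big)\Big(1-\frac{c_2}{4(\log n)^4}\Big)+O\Big(\sqrt{\frac{\log n}n}\Big).$$
This is less than $1$ for large $n$. Lemma 9 again excludes a total collision, and (a) is proved. ∎

### 5.5 Proof of Theorem 1(c)

Parts (a) and (b) give the asymptotics of $\Lambda_n$ and the upper bound on $\rho_n$.

Suppose a collision of $n$ particles occurs in some system. Then some cluster of size $n'\ge n$ occurs. By Lemma 4, the corresponding subsystem has a total collision. Applying (2) to that subsystem,
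$$\frac{\max a_k}{\min a_k}\ge\frac{n'-1}{2n'}\,\Lambda_{n'}\ge(1-o(1))\,n^2\log n ,$$
uniformly in $n'\ge n$. ∎

## 6. Proof of Theorem 3

The comparison argument of [S] requires an M-matrix. We show instead that (1) makes Lebesgue measure excessive, in the sense of (15) below.

Rescale the coordinates and the $L_i$ so that $A_{ii}=R_{ii}=1$. Condition (1) becomes
$$\kappa_{ij}:=R_{ij}+R_{ji}-2A_{ij}\ge0 .$$
Write $A^i,R^i$ for the $i$th columns, and $F_i=\{z\in\mathbb R_+^d:z_i=0\}$.

**Step 1: dimension two.** As in [S], the map $A^{-1/2}$ turns a two-dimensional SRBM into a standard Brownian motion reflected in a wedge.

For the inner product given by $A^{-1}$, the inward unit normal to $F_1$ is $A^1$. The tangential part of $R^1$ is $(R_{21}-A_{12})e_2$, and $e_2$ has length $(1-A_{12}^2)^{-1/2}$. The face $F_2$ is symmetric. So the reflection angles, measured toward the corner, satisfy
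$$\tan\theta_1+\tan\theta_2=-\frac{\kappa_{12}}{\sqrt{1-A_{12}^2}} .$$
By [VW, Theorem 2.2], the corner is hit if and only if $\theta_1+\theta_2>0$.

By Lemma 4, in any dimension, $F^\circ_{\{i,j\}}$ is attainable if and only if $\kappa_{ij}<0$. Condition (1) passes to principal submatrices. So it remains to prove that the origin is not attainable when $d\ge3$ and all $\kappa_{ij}\ge0$.

**Step 2: an integration by parts.** Let $f\ge0$ be smooth, with compact support in the open orthant, and put
$$v(z)=E_z\int_0^\infty e^{-t}f(Z(t))\,dt .$$
By the Feller property, $v$ is continuous. In the interior it is smooth and satisfies $\mathcal Av=v-f$. The oscillation bound on the time interval $[0,|z|]$ gives $v(z)\le Ce^{-c|z|}$.

Let $\chi$ be smooth and bounded, with bounded derivatives, and let it vanish near $\bigcup_{i<j}F_i\cap F_j$. We claim that
$$\int(v-f)\chi=\int v\,\mathcal A\chi+\frac12\sum_i\int_{F_i}v\,(2A^i-R^i)\cdot\nabla\chi .\tag{14}$$
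The vectors $2A^i-R^i$ are the usual dual reflection directions; compare [W].

By the decay of $v$ and a partition of unity, it suffices to treat $\chi$ supported in a small ball. Interior balls are immediate. So consider a ball centered on $F_{\{i\}}^\circ$, away from the other faces and from the support of $f$.

Let $\tilde v$ be a mollification of $v$ in the variables $z_j$, $j\ne i$. This function and all its tangential derivatives are continuous up to $F_i$, and they solve $\mathcal Au=u$ in the interior. Now $2\mathcal A$ equals $(A^i\cdot\nabla)^2$ plus a tangential operator. So their second derivatives in the direction $A^i$ are also continuous up to $F_i$. Integrating along that direction shows that $\tilde v$ is $C^2$ up to $F_i$.

Locally, $Z$ is reflected Brownian motion in a half-space, which commutes with tangential translations. Hence $e^{-t}\tilde v(Z(t))$ is a martingale until $Z$ leaves a small neighborhood. By Itô's formula,
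$$\int e^{-t}R^i\cdot\nabla\tilde v(Z)\,dL_i=0$$
until that time. When $Z$ starts on $F_i$, the process $L_i$ increases immediately. Therefore $R^i\cdot\nabla\tilde v=0$ on $F_i$.

Green's formula gives
$$\int(\chi\mathcal A\tilde v-\tilde v\mathcal A\chi)=\frac12\int_{F_i}\big(\tilde v\,A^i\cdot\nabla\chi-\chi\,A^i\cdot\nabla\tilde v\big).$$
On $F_i$, the derivative $A^i\cdot\nabla\tilde v=(A^i-R^i)\cdot\nabla\tilde v$ is tangential. Integrate it by parts on $F_i$ and remove the mollification. This proves (14).

**Step 3: the contribution of the edges.** Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Apply (14) to
$$\chi=\prod_{i<j}\chi_{ij},\qquad\chi_{ij}=\psi\Big(\frac{z_i+z_j}{\epsilon}\Big),$$
and let $\epsilon\to0$. Put $I_{ij}=\int_{F_i\cap F_j}v$. There are three kinds of terms on the right. The limits of the first two follow by rescaling $z_i,z_j$ and using dominated convergence.

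* The volume term with both derivatives on $\chi_{ij}$ contains $\mathcal A\chi_{ij}=(1+A_{ij})\epsilon^{-2}\psi''$. Since $\int_0^\infty s\psi''(s)\,ds=-1$, it tends to $-(1+A_{ij})I_{ij}$.
* The terms on $F_i$ and $F_j$ with the derivative on $\chi_{ij}$ tend to $\frac12(1+2A_{ij}-R_{ji})I_{ij}$ and $\frac12(1+2A_{ij}-R_{ij})I_{ij}$, respectively.
* Every other term is supported where at least three coordinates are at most $2\epsilon$. It is $O(\epsilon^{-2}\epsilon^3)$ in the volume and $O(\epsilon^{-1}\epsilon^2)$ on a face.

Adding these limits,
$$\int v-\int f=-\frac12\sum_{i<j}\kappa_{ij}I_{ij}\le0.\tag{15}$$

**Step 4: conclusion.** By monotone convergence, $\int v\le\int f$ also holds when $f$ is the indicator of $\{z>0,\ |z|<\epsilon\}$. For this $f$ and $\epsilon\le1$, scaling gives $v(0)\ge c\epsilon^2$.

Let $\tau$ be the hitting time of the origin. The strong Markov property gives $v(z)\ge v(0)E_ze^{-\tau}$. Therefore
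$$c\epsilon^2\int E_ze^{-\tau}\,dz\le\int v\le C\epsilon^d .$$
Since $d\ge3$, letting $\epsilon\to0$ shows that $P_z(\tau<\infty)=0$ for almost every $z$. By Lemma 4, the origin is not attainable. ∎

## References

[BE] A. Bernard, A. El Kharroubi, Régulations déterministes et stochastiques dans le premier "orthant" de $\mathbb R^n$, *Stochastics Stochastics Rep.* 34 (1991).

[Br] L. Breiman, First exit times from a square root boundary, *Proc. Fifth Berkeley Symp.* (1967).

[BS] C. Bruggeman, A. Sarantsev, Multiple collisions in systems of competing Brownian particles, *Bernoulli* 24 (2018); arXiv:1309.2621.

[D] R. D. DeBlassie, Scale-invariant diffusions: transience and non-polar points, *Bernoulli* 5 (1999).

[Da] B. Davis, On Brownian slow points, *Z. Wahrsch. Verw. Gebiete* 64 (1983).

[HR] J. M. Harrison, M. I. Reiman, Reflected Brownian motion on an orthant, *Ann. Probab.* 9 (1981).

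[IKS] T. Ichiba, I. Karatzas, M. Shkolnikov, Strong solutions of stochastic equations with rank-based coefficients, *Probab. Theory Related Fields* 156 (2013).

[IS] T. Ichiba, A. Sarantsev, Yet another condition for absence of collisions for competing Brownian particles, *Electron. Commun. Probab.* 22 (2017); arXiv:1608.07220.

[KW] O. Kella, W. Whitt, Stability and structural properties of stochastic storage networks, *J. Appl. Probab.* 33 (1996).

[LS] W. V. Li, Q.-M. Shao, Capture time of Brownian pursuits, *Probab. Theory Related Fields* 121 (2001).

[RW] M. I. Reiman, R. J. Williams, A boundary property of semimartingale reflecting Brownian motions, *Probab. Theory Related Fields* 77 (1988).

[S] A. Sarantsev, Triple and simultaneous collisions of competing Brownian particles, *Electron. J. Probab.* 20 (2015); arXiv:1401.6255.

[TW] L. M. Taylor, R. J. Williams, Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant, *Probab. Theory Related Fields* 96 (1993).

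[VW] S. R. S. Varadhan, R. J. Williams, Brownian motion in a wedge with oblique reflection, *Comm. Pure Appl. Math.* 38 (1985).

[W] R. J. Williams, Reflected Brownian motion with skew symmetric data in a polyhedral domain, *Probab. Theory Related Fields* 75 (1987).
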